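\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\Aff}{\operatorname{Aff}}

\begin{document}

\title[Fundamental groups of good complexifications]{The algebraic fundamental group of a good complexification is virtually abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14P25.  Secondary 14F35, 20E26, 53C20}


\keywords{Good complexification, real affine variety, fundamental group, residually finite group, arithmetic genus, fixed point, nonnegative curvature}

\begin{abstract}
A good complexification of a closed manifold $M$ is a smooth real affine variety whose real locus is $M$ and is included in the complex locus by a homotopy equivalence.  We study the problem, arising from a question of Totaro, of whether the fundamental group of such a manifold is virtually abelian.  We solve it for the algebraic fundamental group, and hence for the topological fundamental group whenever that is residually finite.  We do not remove the hypothesis of residual finiteness.  We also show that the algebraic fundamental group is topologically generated by $2\dim M+1$ elements.  Both results hold for every smooth quasi-projective variety all of whose finite covers have arithmetic genus one.
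\end{abstract}

\maketitle

\section{Introduction and Results}
\label{sec:intro}

\noindent
By the theorem of Nash and Tognoli, every closed smooth manifold $M$ is diffeomorphic to the real locus $U(\R)$ of a smooth affine variety $U$ over $\R$.  Usually the complex locus $U(\C)$ has far more topology than $M$.  One calls $U$ a \textit{good complexification} of $M$ if it has no more, that is, if the inclusion $U(\R)\hookrightarrow U(\C)$ is a homotopy equivalence.  The basic examples are the complexifications of compact Lie groups and of their homogeneous spaces.  In 1978, Kulkarni showed that a manifold with a good complexification has nonnegative Euler characteristic \cite{Kulkarni1978}.  In 2003, Totaro found further restrictions, constructed good complexifications of all the closed manifolds then known to have nonnegative sectional curvature, and asked whether the two classes of manifolds coincide \cite{Totaro2003}.

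Each topological consequence of nonnegative curvature thereby becomes a problem in real algebraic geometry, of interest whatever the answer to Totaro's question.  For the fundamental group of a closed $n$-manifold\footnote{Manifolds and covering spaces are connected.  Varieties are geometrically irreducible and quasi-projective.} $M$ of nonnegative sectional curvature, the classical consequences are these.
\begin{itemize}
\item  \textit{The Betti number bound}:  Every finite cover of $M$ has first Betti number at most $n$ (Bochner).
\item  \textit{Virtual commutativity}:  $\pi_1(M)$ has an abelian subgroup of finite index (Cheeger and Gromoll \cite{CG1972}).
\item  \textit{The generator bound}:  The number of generators of $\pi_1(M)$ is bounded in terms of $n$ alone (Gromov \cite{Gromov1978}).
\end{itemize}

For manifolds with a good complexification, Biswas and Mj settled the case $n=3$ \cite{BM2015}.  In arbitrary dimension, Biswas, Mj, and Parameswaran obtained the Betti number bound and ruled out several classes of fundamental groups, among them the soluble groups that are not virtually abelian \cite{BMP2016}.  They work with the Albanese map, which gives no information when every finite cover has first Betti number zero.

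Our aim is to establish the second and third properties as far as finite covers can detect them.  Recall that the algebraic fundamental group of $U(\C)$ is the profinite completion $\hat\pi_1(M)$ of $\pi_1(M)$.

\begin{theorem}  \label{t:abelian}
Let $M$ be a closed $n$-manifold with a good complexification.  Every residually finite quotient of $\pi_1(M)$ has a subgroup of finite index isomorphic to $\Z^k$ with $k\leq n$.  In particular, $\hat\pi_1(M)$ is virtually abelian, and so is $\pi_1(M)$ if it is residually finite.
\end{theorem}

The generator bound holds with a constant that is linear in the dimension.  Gromov's constant in the Riemannian setting is exponential.

\begin{theorem}  \label{t:generators}
Let $M$ be a closed $n$-manifold with a good complexification.

{\rm (a)}  For every prime $p$,
\[ \dim H_1(M,\F_p)\leq n+\Big\lfloor \frac n{p-1}\Big\rfloor. \]

{\rm (b)}  Every subgroup of every finite quotient of $\pi_1(M)$ can be generated by $2n+1$ elements.  Hence $\hat\pi_1(M)$ is topologically generated by $2n+1$ elements.
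\end{theorem}

The $n$-torus shows that the bound on $k$ in Theorem \ref{t:abelian} is sharp, and that so is Theorem \ref{t:generators}(a) for $p>n+1$.

The real structure is used only once.  For a smooth complex variety $V$, define the \textit{arithmetic genus} $a(V)$ to be $\chi(X,\cO_X)$, where $X$ is any smooth projective variety birational to $V$.  It does not depend on $X$.  We will see that every finite cover of a good complexification has arithmetic genus one.  Both theorems then follow from a result about complex varieties.

\begin{theorem}  \label{t:general}
Let $U$ be a smooth complex variety of dimension $n$ such that $a(V)=1$ for every finite \'etale cover $V\to U$.  Then the conclusions of Theorems \ref{t:abelian} and \ref{t:generators} hold with $U$ in place of $M$.
\end{theorem}

Thus, if the algebraic fundamental group of a smooth complex variety is not virtually abelian, then a smooth compactification of some finite cover carries a nonzero holomorphic form of positive degree.

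\begin{remark}  \label{r:scope}
(a)  Theorem \ref{t:abelian} applies to groups that the Albanese map does not see, and it does not require them to be linear.  For example, $\pi_1(M)$ cannot map onto any infinite residually finite group with Kazhdan's property~(T).

(b)  We have not proved that $\pi_1(M)$ itself is always virtually abelian.  Our method says nothing about the intersection of its subgroups of finite index.  What is left can be described as follows.  According to \cite[Theorem 1.2]{BMP2016}, a finite cover of $M$ fibres over a torus, and the fibre $N$ has a good complexification and no finite cover with positive first Betti number.  By Theorem \ref{t:abelian}, $\hat\pi_1(N)$ is finite.  If $\pi_1(N)$ is finite too, then $\pi_1(M)$ is virtually abelian.  A counterexample would therefore yield a smooth affine variety with infinite fundamental group and no nontrivial finite cover.  We know of no such variety.  The results of \cite{BMP2016} are not used in our proofs.
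\end{remark}

\begin{remark}  \label{r:earlier}
(a)  If $U$ is projective, Theorem \ref{t:general} reduces to the observation that the arithmetic genus is multiplicative in \'etale covers, so that there are no nontrivial ones.  This is part of Serre's proof that unirational manifolds are simply connected \cite{Serre1959}.  For an open variety, multiplicativity fails because deck transformations can have fixed points at infinity.  Our proof consists in showing that they are forced to have many.

(b)  Suppose that all the finite covers of $U$ have rationally connected compactifications.  Then virtual commutativity of $\hat\pi_1(U)$ follows from the Jordan property for rationally connected varieties, due to Prokhorov and Shramov \cite{PS2016} and Birkar \cite{Birkar2021}.  The Jordan property is applied to fundamental groups in \cite{BFMS2022}, for example.  We do not know that good complexifications have rationally connected compactifications, and we make no use of rational curves.

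(c)  The value of the arithmetic genus matters in Theorem \ref{t:general}.  Let $U$ be the complement of the zero section in a line bundle of degree one on an elliptic curve.  Every finite cover of $U$ has arithmetic genus zero, but $\pi_1(U)$ is the integral Heisenberg group.

(d)  The Hodge-theoretic argument in Lemma \ref{l:genus} below is of the kind used by Totaro \cite{Totaro2003}, and its first step is \cite[Lemma 4.1]{BM2015}.  Lemma \ref{l:rank} is a case of a theorem of Koll\'ar and Zhuang \cite{KZ2024}, closely related to Haution's fixed point theorems \cite{Haution2019}.  We include proofs of both.  Groups covered by the conjugates of finitely many cyclic subgroups were studied by Barnea, Camina, Ershov, and Lewis \cite{BCEL2022}.  Lemmas \ref{l:cover} and \ref{l:soluble} concern a variant of this condition for abelian subgroups of finite quotients.
\end{remark}

\section{Proofs of the theorems}
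\label{sec:proofs}

\noindent
We begin with the reduction to Theorem \ref{t:general}.

\begin{lemma}  \label{l:genus}
If $U$ is a good complexification and $V\to U(\C)$ is a finite cover, then $a(V)=1$.
\end{lemma}

\begin{proof}
Write $M=U(\R)$ and let $M'$ be its preimage in $V$.  The inclusion $M'\hookrightarrow V$ is a homotopy equivalence; in particular, $M'$ is connected.  Complex conjugation on $U(\C)$ fixes $M$ pointwise, so it induces the identity on the fundamental group based at a point of $M$.  It therefore lifts to an antiholomorphic map $\tau:V\to V$ that fixes a point of $M'$.  By uniqueness of liftings, $\tau$ is an involution and fixes all of $M'$.  Hence $\tau^*$ is the identity on $H^*(V,\C)$.

By the Riemann existence theorem, $V$ is an affine variety and $\tau$ is a real algebraic structure on it.  Resolution of singularities over $\R$ gives a smooth projective compactification $X$ of $V$, with normal crossing boundary, to which $\tau$ extends.

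Let $\alpha$ be a holomorphic $q$-form on $X$ with $q>0$.  Then $\tau^*\alpha$ is a closed form of type $(0,q)$, and $[\alpha]-[\tau^*\alpha]$ lies in the kernel of the restriction map
\[ H^q(X,\C)\to H^q(V,\C). \]
This map is a morphism of mixed Hodge structures, so its kernel is a sub-Hodge structure and contains $[\alpha]$.  On the other hand, restriction is injective on holomorphic $q$-forms, by degeneration of the logarithmic Hodge spectral sequence \cite[Corollaire 3.2.13]{Deligne1971}.  Thus $\alpha=0$.  By Hodge symmetry, $H^q(X,\cO_X)=0$ for all $q>0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:abelian} and \ref{t:generators}]
Let $U$ be a good complexification of $M$.  The complex variety $U(\C)$ has dimension $n$ and is homotopy equivalent to $M$.  By Lemma \ref{l:genus}, Theorem \ref{t:general} applies to it.
\end{proof}

The rest of the paper is devoted to Theorem \ref{t:general}.  We need two fixed point statements.  The first bounds the rank of an elementary abelian group of automorphisms.

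\begin{lemma}  \label{l:rank}
Let $X$ be a smooth complex projective variety of dimension $n$ with $\chi(X,\cO_X)=1$.  If $p$ is prime and $E=(\Z/p)^k$ acts faithfully on $X$, then $k\leq n+\lfloor n/(p-1)\rfloor$.
\end{lemma}

\begin{proof}
We may assume that $k\geq n$.  Consider the fields
\[ K=\C((s_1^p))\cdots((s_k^p)) \ \subset\ L=\C((s_1))\cdots((s_k)). \]
The extension is Galois, and we identify its group with $E$.  The natural valuation of rank $k$ on $K$ is henselian, with residue field $\C$.  Let $Y$ be the quotient of $X\times_\C\operatorname{Spec}L$ by the diagonal action of $E$.  It is a smooth projective variety over $K$ that becomes isomorphic to $X$ over $L$.

We claim that the degree of every closed point of $Y$ is divisible by $p^{k-n}$.  Let $F$ be the residue field of the point, embedded over $K$ in an algebraic closure of $L$.  The group $H=\operatorname{Gal}(LF/F)$ is a subgroup of $E$ of index $[L\cap F:K]$, which divides $[F:K]$.  The point gives an $H$-equivariant morphism $\operatorname{Spec}LF\to X$ over $\C$.  The valuation of $K$ extends uniquely to $LF$, so the valuation ring $R$ of $LF$ is $H$-invariant.  Its residue field is $\C$, on which $H$ acts trivially.  Since $X$ is proper, the morphism extends to an $H$-equivariant morphism $\operatorname{Spec}R\to X$, and the closed point goes to a point $x\in X(\C)$ fixed by $H$.  A finite group acting faithfully on a connected complex manifold acts faithfully on the tangent space at any fixed point.  So $H$ is a diagonalisable subgroup of $\mathrm{GL}(T_xX)$ of exponent dividing $p$, and $|H|\leq p^n$.  This proves the claim.

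The Chern numbers of $X$ equal those of $Y$, which are degrees of zero-cycles on $Y$.  Hence they are all divisible by $p^{k-n}$.  The $n$-th Todd polynomial has integer coefficients after multiplication by
\[ \mu_n=\prod_{\ell\text{ prime}}\ell^{\lfloor n/(\ell-1)\rfloor} \]
\cite[Lemma 1.7.3]{Hirzebruch1966}.  By the Riemann-Roch theorem, $p^{k-n}$ divides $\mu_n\,\chi(X,\cO_X)=\mu_n$.
\end{proof}

The second statement is that every deck transformation is a local monodromy at infinity.  To express the consequence we need, let us call a group $\Gamma$ \textit{boundedly covered} if there is an integer $r$ such that every finite quotient $Q$ of $\Gamma$ has $r$ abelian subgroups whose conjugates together cover $Q$.  This property clearly passes to quotients of $\Gamma$.

\begin{lemma}  \label{l:cover}
If $U$ is as in Theorem \ref{t:general}, then $\pi_1(U)$ is boundedly covered.
\end{lemma}

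\begin{proof}
Fix a smooth projective compactification $X$ of $U$ whose boundary is a simple normal crossing divisor.  Each $x\in X$ has arbitrarily small polydisc neighbourhoods $\Delta$ such that $\Delta\cap U$ is a product of discs and punctured discs.  The image $A_x$ of $\pi_1(\Delta\cap U)$ in $\pi_1(U)$ is abelian.  It is well defined up to conjugacy, and its conjugacy class is constant along each connected stratum of the stratification of $X$ defined by the boundary.  There are finitely many strata, so it suffices to prove that every element $g$ of a finite quotient $Q$ of $\pi_1(U)$ is conjugate into the image of some $A_x$.

Let $V\to U$ be the Galois cover with group $Q$, and let $Z$ be the normalisation of $X$ in the function field of $V$.  Then $Q$ acts on $Z$.  For small $\Delta$, each connected component of the preimage of $\Delta$ in $Z$ contains exactly one point over $x$, and meets $V$ in a connected set because $Z$ is normal.  The stabiliser of a point of $Z$ over $x$ is therefore conjugate to the image of $A_x$.  So we need only show that $g$ has a fixed point in $Z$.

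Take a $Q$-equivariant projective resolution $Z'\to Z$, and for $h\in Q$ set
\[ \lambda(h)=\sum_q(-1)^q\operatorname{tr}\big(h^*\mid H^q(Z',\cO_{Z'})\big). \]
Let $H$ be a subgroup of $Q$.  The quotient $Z'/H$ has rational singularities and is birational to the finite \'etale cover $V/H$ of $U$.  Hence
\[ \frac1{|H|}\sum_{h\in H}\lambda(h)=\chi(Z'/H,\cO_{Z'/H})=a(V/H)=1. \]
In other words, $\lambda-1$ sums to zero over every subgroup.  Sorting the elements of a cyclic subgroup by the subgroups they generate, we see by induction on the order that $\lambda-1$ also sums to zero over the generators of every cyclic subgroup.  In particular, $\lambda(h)\neq0$ for some generator $h$ of $\langle g\rangle$.  By the holomorphic Lefschetz theorem \cite{AB1968}, $h$ has a fixed point in $Z'$.  Its image in $Z$ is fixed by $g$.
\end{proof}

From here on the argument is group-theoretic.  We use the following three results, of which the first depends on the classification of finite simple groups.  For a field $F$, we denote by $\Aff(F)$ the group of maps $z\mapsto uz+b$ with $u\in F^*$ and $b\in F$, and call $u$ the multiplier.
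\begin{itemize}
\item  If every Sylow subgroup of a finite group can be generated by $d$ elements, then the group can be generated by $d+1$ elements (Guralnick \cite{Guralnick1989}, Lucchini \cite{Lucchini1989}).
\item  Let $\Gamma$ be finitely generated and residually finite.  If there is an integer $d$ such that every subgroup of every finite quotient of $\Gamma$ can be generated by $d$ elements, then $\Gamma$ is virtually soluble (Mann and Segal \cite[Theorem A]{MS1990}).
\item  If a finitely generated soluble group is not virtually nilpotent, then some subgroup of finite index has a homomorphism to $\Aff(F)$, for some field $F$, whose image is not virtually nilpotent (Groves \cite{Groves1978}; see \cite{Breuillard2007} for this formulation).
\end{itemize}

\begin{lemma}  \label{l:soluble}
Let $\Gamma$ be a finitely generated virtually soluble group.  If all its subgroups of finite index are boundedly covered, then $\Gamma$ is virtually abelian.
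\end{lemma}

\begin{proof}
Suppose first that $\Gamma$ is not virtually nilpotent.  By Groves' theorem, a subgroup of finite index has a quotient $G\subset\Aff(F)$ that is not virtually nilpotent.  The group $G$ is finitely generated and boundedly covered, say with constant $r$.  Being nonabelian, it contains a translation $z\mapsto z+b$ with $b\neq0$.  Its multipliers form a finitely generated abelian group, which is infinite, for otherwise the translations would have finite index.  So some element of $G$ has a multiplier $u$ that is not a root of unity.  After conjugating $G$ by a translation, we may take this element to be $z\mapsto uz$.

Choose a finitely generated subring $R$ of $F$ that contains $b^{-1}$ and the coefficients of all the elements of $G$.  The maximal ideals of $R$ have finite residue fields, and their intersection is zero.  We can therefore choose maximal ideals $\mathfrak m_1,\ldots,\mathfrak m_{r+1}$ one after another so that, if $d_i$ denotes the multiplicative order of $u$ modulo $\mathfrak m_i$, then
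\[ \prod_{i<j}(u^{d_i}-1)\notin\mathfrak m_j, \qquad j=1,\ldots,r+1. \]
Let $g_i\in G$ be the map $z\mapsto u^{d_i}z+b$, and let $Q$ be the image of $G$ in the finite group $\prod_j\Aff(R/\mathfrak m_j)$.

Take $i<j$.  Modulo $\mathfrak m_j$, the map $g_j$ is a nontrivial translation, whereas $g_i$ has multiplier different from $1$.  Both properties are invariant under conjugation, and two such maps never commute.  So no conjugate of $g_i$ commutes with a conjugate of $g_j$ in $Q$.  But two of the $r+1$ elements $g_i$ must be conjugate in $Q$ into the same abelian subgroup.  This contradiction shows that $\Gamma$ is virtually nilpotent.

Now let $N$ be a torsion-free nilpotent subgroup of finite index in $\Gamma$, boundedly covered with constant $r'$, and let $p>r'$ be prime.  A finitely generated torsion-free nilpotent group is residually a finite $p$-group \cite{Gruenberg1957}.  So if $N$ is not abelian, it has a nonabelian finite $p$-group $P$ as a quotient.  Every abelian subgroup of $P$ lies in a maximal subgroup, which is normal of index $p$ and hence contains all its conjugates.  Then $P$ is the union of $r'$ subgroups of index $p$, which is impossible since $r'<p$.  Thus $N$ is abelian.
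\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
Let $Q$ be a finite quotient of $\pi_1(U)$, with Galois cover $V\to U$.  Let $P$ be a $p$-subgroup of $Q$ with Frattini subgroup $\Phi$.  Then $P/\Phi\cong(\Z/p)^d$, where $d$ is the least number of generators of $P$.  This group acts faithfully on $V/\Phi$, and hence on an equivariant smooth projective compactification of $V/\Phi$.  Since $V/\Phi$ is a finite \'etale cover of $U$, its arithmetic genus is one, and Lemma \ref{l:rank} gives
\begin{equation}  \label{e:rank}
d\leq n+\Big\lfloor\frac n{p-1}\Big\rfloor\leq 2n.
\end{equation}
Taking $P=Q=H_1(U,\F_p)$, we obtain the conclusion of Theorem \ref{t:generators}(a).  Applying \eqref{e:rank} to the Sylow subgroups of an arbitrary subgroup of $Q$, and then the theorem of Guralnick and Lucchini, we obtain the conclusion of Theorem \ref{t:generators}(b).

Let $\Gamma$ be a residually finite quotient of $\pi_1(U)$.  It is finitely generated, and by what we have just proved, every subgroup of each of its finite quotients can be generated by $2n+1$ elements.  By the theorem of Mann and Segal, $\Gamma$ is virtually soluble.  A subgroup of finite index in $\Gamma$ is a quotient of the fundamental group of a finite \'etale cover of $U$.  Such a cover again satisfies the hypothesis of the theorem, so the subgroup is boundedly covered by Lemma \ref{l:cover}.  By Lemma \ref{l:soluble}, $\Gamma$ has a subgroup of finite index isomorphic to $\Z^k$ for some $k$.

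Finally, for every prime $p$, the group $(\Z/p)^k$ is a quotient of the fundamental group of the cover of $U$ corresponding to this subgroup.  Applying \eqref{e:rank} to that cover with $p>n+1$, we get $k\leq n$.  The statement about $\hat\pi_1(U)$ follows by taking $\Gamma$ to be the image of $\pi_1(U)$ in its profinite completion.
\end{proof}

\end{document}
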